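\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Av}{Av}
\allowdisplaybreaks

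\begin{document}
\title[Local eigenvalue distribution for the skew-shift]{Local eigenvalue distribution of matrices defined by the skew-shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adhikari, Lemm and Yau studied matrices whose rows are skew-shift orbits with deterministic frequencies and one random parameter each. For frequencies that are quasi-random with exponent $\de$, they showed that the expected moments converge to those of the semicircle or Marchenko--Pastur law at rate $N^{-\de/16}$. Under the same hypothesis, we prove a local law in the bulk on all scales $\eta\ge N^{\eps-\de}$, with error at most $N^{\eps-\de}/\eta$, together with rigidity and delocalization. For the frequencies $i\sqrt2$ and $\sqrt i$ this reaches the optimal scale $N^{\eps-1}$. We also improve the rate for the moments to $N^{-\de}$, which is sharp.
\end{abstract}
\maketitle

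\section{Introduction and main results}
The laws of Wigner and of Marchenko and Pastur \cite{MP} count the eigenvalues of a large matrix in intervals of fixed length. A local law does the same for intervals that shrink with the dimension, ideally almost down to the eigenvalue spacing.

Adhikari, Lemm and Yau \cite{ALY} proved the global laws for matrices whose $i$th row follows an orbit of the skew-shift with a deterministic frequency $\om_i$. They assume that one exponential sum in the frequencies is $O(N^{-\de})$, and they conclude that the expected moments converge at rate $N^{-\de/16}$. They left open the following question.

\medskip
\emph{Do these matrices also obey a local law, and down to which scale?}
\medskip

We show that their hypothesis alone implies a local law in the bulk down to the scale $N^{\eps-\de}$. For their two main examples, $\om_i=i\sqrt2$ and $\om_i=\sqrt i$, every $\de<1$ is admissible. There our scale and our error for the Stieltjes transform agree with those known for independent entries.

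Let us review the closest earlier work.
\begin{itemize}
\item Adhikari and Lemm \cite{AL} proved a local law on scales $N^{-\theta}$, for some $\theta<1/18$, in a different model. Its phases are polynomials of degree at least $18$, and all their coefficients are random.
\item Chen and Li \cite{CL} discuss rates for the moments when $\om_i=i\alpha$. Their theorem is global. As printed, it assumes $\|q\alpha\|_{\mathbb T}\ge cq^{-0.6}$ for all $q$, which Dirichlet's theorem excludes.
\item Fan, Ma, Paquette and Wang \cite{FMPW} and Ma and Misiakiewicz \cite{MM} proved optimal local laws for independent rows whose quadratic forms concentrate. This hypothesis fails here even qualitatively. In the notation \eqref{eq:v} below, let $A$ be the projection onto the vectors $v_i(r/N)$, $1\le r\le N/2$. Then $\ip{v_i}{Av_i}$ has fluctuations of order one.
\end{itemize}

\subsection{The model}
Fix $\rho>0$, and put $M=\lfloor\rho N\rfloor$ and $e[t]=\exp(2\pi\sqrt{-1}\,t)$. Let $\om_i,x_i$ be deterministic, and let $y_1,\dots,y_M$ be independent and uniform on $[0,1]$. Define the $M\times N$ matrix $X$ and two Hermitian matrices by
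\[
X_{i,j}=\frac1{\sqrt N}\,e\Big[\binom j2\om_i+jy_i+x_i\Big],\qquad
H=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad S=X^*X .
\]

\begin{defn}[\cite{ALY}]
Let $\de>0$. The frequencies are \emph{$(\de,\rho)$-quasi-random} if
\[
\cE_N:=\frac1{N^5}\sum_{i,i'=1}^M\ \sum_{\substack{1\le j_1,\dots,j_4\le N\\ j_1+j_3=j_2+j_4}}
e\Big[\frac{\om_i-\om_{i'}}2(j_1^2-j_2^2+j_3^2-j_4^2)\Big]=O(N^{-\de}).
\]
\end{defn}

By Lemma \ref{lm:R} we always have $\cE_N\ge M^2/N^3$, so $\de\le1$. The Marchenko--Pastur law with parameter $r$ is
\[
\nu_r=(1-r)_+\de_0+\frac{\sqrt{((\lambda_+-x)(x-\lambda_-))_+}}{2\pi x}\dd x,\qquad \lambda_\pm=(1\pm\sqrt r)^2 .
\]
For $z\in\C$ with $\eta=\im z>0$, let $m=m(z)$ be the Stieltjes transform of $\nu_{M/N}$. It satisfies
\begin{equation}\label{eq:m}
z=-\frac1m+\frac MN\,\frac1{1+m}.
\end{equation}
We work in the bulk domain $\mathcal D_\kappa=\{z:\im m(z)\ge\kappa,\ |m(z)|\le1/\kappa\}$. A \emph{bulk interval} is a compact subinterval $\mathcal I$ of $((1-\sqrt\rho)^2,(1+\sqrt\rho)^2)$. For small $\kappa$ and large $N$, the set $\mathcal D_\kappa$ contains all $z$ with real part in $\mathcal I$ and $0<\eta\le1$.

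\subsection{Main results}
An event holds \emph{with overwhelming probability} if, for every $K$, its probability is at least $1-N^{-K}$ for all large $N$. All results are uniform in the $x_i$, and the frequencies may depend on $N$.

\begin{thm}[Local law]\label{thm:main}
Let the frequencies be $(\de,\rho)$-quasi-random, and let $\kappa,\eps>0$. With overwhelming probability, for all $z\in\mathcal D_\kappa$ with $\eta\ge N^{\eps-\de}$,
\begin{align}
\Big|\frac1N\Tr(S-z)^{-1}-m(z)\Big|&\le\frac{N^{\eps/2}}{N^\de\eta},\label{eq:av}\\
\max_{j,l}\big|(S-z)^{-1}_{jl}-m(z)\de_{jl}\big|&\le N^{-\eps/20}.\label{eq:entry}
\end{align}
\end{thm}

For $\rho=1$, the eigenvalues of $H$ are the signed square roots of those of $S$. So this is a local semicircle law for $H$ away from $0$ and $\pm2$.

\begin{cor}[Rigidity and delocalization]\label{cor:rigid}
Let the frequencies be $(\de,\rho)$-quasi-random. Fix $\eps>0$, a bulk interval $\mathcal I$ and a deterministic unit vector $u_0\in\C^N$. With overwhelming probability:
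\begin{enumerate}
\item for all $E\in\mathcal I$, the number of eigenvalues of $S$ in $[0,E]$ differs from $N\nu_{M/N}([0,E])$ by at most $N^{1-\de+\eps}$;
\item every unit eigenvector $w$ of $S$ with eigenvalue in $\mathcal I$ satisfies
\[|\ip{u_0}w|^2+\|w\|_\infty^2+\|Xw\|_\infty^2\le N^{\eps-\de}.\]
\end{enumerate}
\end{cor}

\begin{cor}[The optimal scale]\label{cor:examples}
Suppose that $\|\om_i-\om_{i'}\|_{\mathbb T}\le N^{-2}$ for only $O(N)$ pairs $i,i'\le M$. Then the conclusions of Theorem \ref{thm:main} and Corollary \ref{cor:rigid} hold with $\de=1$. This applies to $\om_i=\sqrt i$, and to $\om_i=i\alpha$ whenever $\inf_{n\ge1}n^2\|n\alpha\|_{\mathbb T}>0$.
\end{cor}

Our second theorem concerns the quantity estimated in \cite{ALY}, namely $\mu^{(2k)}_{M,N}=\frac1{2N}\Tr H^{2k}=\frac1N\Tr S^k$. Let $\mu_k$ be the $k$th moment of $\nu_\rho$.

\begin{thm}[Sharp rate for the moments]\label{thm:moments}
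For arbitrary frequencies and every $k\ge1$,
\[
\big|\E\mu^{(2k)}_{M,N}-\mu_k\big|\le C_k\,\cE_N,\qquad\text{while}\qquad
\E\mu^{(8)}_{M,N}-\mu_4=\cE_N+O(N^{-1}).
\]
The empirical spectral distribution of $S$ converges almost surely to $\nu_\rho$ if and only if $\cE_N\to0$.
\end{thm}

\subsection{Proof strategy}
We insert the rows one at a time and move $z$ along a characteristic, so that the resolvent is almost a martingale. This idea goes back to \cite{MP}; for its use in local laws see \cite{vSW}. The equation for a product of two resolvents in Section \ref{sec:two} has an analogue for band matrices \cite{YY,ER}. The use of the log-determinant along a flow is also familiar \cite{BM}.

Two devices replace the concentration of quadratic forms. First, the rows are inserted in random order, and a time reversal lets us average each increment over all frequencies. Second, we test the resolvent against a matrix-valued map built from the fourth moment of the rows. Quasi-randomness bounds this map in just the two norms that enter the matrix Freedman inequality.

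\medskip
\textbf{Notation.} The constants $c,C>0$ do not depend on $N$ or $z$, and $N$ is large. For operators, $\|\cdot\|$ and $O(\cdot)$ refer to the operator norm. Inner products are antilinear in the first argument, and $[M]=\{1,\dots,M\}$. We often use the Cauchy--Schwarz inequality in the form $\|\int AA'^*\|^2\le\|\int AA^*\|\,\|\int A'A'^*\|$. By Gr\"onwall's inequality we mean the following: if $0\le x_n\le e_n+\sum_{k\le n}a_kx_k$ for all $n$, with $e_n$ nondecreasing and $0\le a_k\le\frac12$, then $x_n\le e_n\exp(2\sum_{k\le n}a_k)$.

\section{The fourth moment of the rows}
In this section we rewrite $\cE_N$ in operator terms. We have
\begin{equation}\label{eq:v}
S=\sum_{i=1}^Mv_iv_i^*,\qquad v_i=v_i(y_i),\qquad v_i(y)=\frac1{\sqrt N}\Big(e\Big[-\binom j2\om_i-jy\Big]\Big)_{j=1}^N .
\end{equation}
Let $\Omega=[M]\times[0,1]$. We denote the point $(i,y)\in\Omega$ by its vector $v=v_i(y)$, and for $J\subset[M]$ we write
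\[
\int_Jf(v)\dd v=\sum_{i\in J}\int_0^1f(v_i(y))\dd y .
\]
An integral without a domain is over $\Omega$. Orthogonality of characters gives
\begin{equation}\label{eq:iso}
\int_Jvv^*\dd v=\frac{|J|}N .
\end{equation}
For an $N\times N$ matrix $A$, define $\cL A\in L^2(\Omega)$ by $(\cL A)(v)=\ip v{Av}$. With the Hilbert--Schmidt inner product on matrices, $B=\cL\cL^*$ has the kernel $|\ip uw|^2$. By \eqref{eq:iso} and Schur's test, $0\le B\le M/N$. Finally, define on $\C^N\otimes\C^N$
\[
\cR=\int vv^*\otimes vv^*\dd v,
\]
and let $\Tr_1$ be the partial trace over the first factor.

\begin{lm}\label{lm:R}
We have $N\cE_N=\|B\|_\HS^2=\Tr\cR^2$ and $M^2/N^3\le\cE_N\le\rho^2$. Moreover,
\begin{equation}\label{eq:R}
\|\cR^2\|\le C\cE_N,\qquad\|\Tr_1\cR^2\|\le C\cE_N .
\end{equation}
\end{lm}

\begin{proof}
The three quantities in the first claim all equal $\iint|\ip uw|^4$, which is at most $\iint|\ip uw|^2=M^2/N$.

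Put $\widehat\om(h)=\sum_{i\le M}e[h\om_i]$. The entry of $\cR$ in position $((j,l),(j',l'))$ vanishes unless $j+l=j'+l'$. In that case it equals $N^{-2}\widehat\om(st)$ with $s=j'-j$ and $t=j'-l$. Hence
\begin{equation}\label{eq:Est}
\cE_N=N^{-5}\sum_{s,t}(N-|s|-|t|)_+\,|\widehat\om(st)|^2 ,
\end{equation}
and the terms with $s=0$ give the lower bound.

The operator $\cR$ is block diagonal according to the value of $j+l$, so $\Tr_1\cR^2$ is diagonal. The map $(j,j')\mapsto(s,t)$ is injective when $j+l$ is fixed, and also when $l$ is fixed. Thus the squared Hilbert--Schmidt norm of each block of $\cR$, and each diagonal entry of $\Tr_1\cR^2$, is at most $N^{-4}\sum_{|s|,|t|<N}|\widehat\om(st)|^2$.

It remains to restrict this sum to $|s|,|t|\le n=\lfloor N/4\rfloor$. The weight $\varphi(s)=(1-|s|/n)_+$ has a nonnegative Fourier transform. Expanding the square therefore gives
\[\sum_s\varphi(s-s_0)|\widehat\om(st)|^2\le\sum_s\varphi(s)|\widehat\om(st)|^2\qquad(s_0\in\mathbb Z).\]
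A bounded number of such translates dominates the indicator of $[-N,N]$. We apply this in $s$ and then in $t$, and compare with \eqref{eq:Est}.
\end{proof}

\section{Sharp control of subleading graphs}
We now prove Theorem \ref{thm:moments}. We keep the preprocessing of \cite{ALY}, and we replace their good cycles by spanning trees. We use the theorem of Nash-Williams \cite{NW} and Tutte \cite{Tu}: a multigraph has two edge-disjoint spanning trees if every partition of its vertices into $s$ parts is crossed by at least $2(s-1)$ edges.

\begin{proof}[Proof of Theorem \ref{thm:moments}]
\emph{Step 1: Preprocessing.} Expand $\frac1N\E\Tr S^k$, and sort the terms by the partition of $\{1,\dots,k\}$ that records equal row indices. A partition defines a closed walk on its blocks, hence a multigraph, and it contributes
\[
\Phi=\frac1N\sum_{(i_a)\text{ distinct}}\E\prod_{\text{edges }(a,a')}\ip{v_{i_a}}{v_{i_{a'}}} .
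\]
Loops contribute the factor $1$. By \eqref{eq:iso}, if there are $l\ge2$ vertices, a vertex of degree two can be short-circuited at the cost of the factor $(M-l+1)/N$. These two operations reduce the graph to a point exactly when the partition is noncrossing. Then $\Phi=\rho^l+O(N^{-1})$, and these terms add up to $\mu_k+O(N^{-1})$. So it suffices to prove $|\Phi|\le C_k\cE_N$ for loopless graphs with all degrees at least four.

\emph{Step 2: Reduction to a $4$-edge-connected graph.} Every vertex set has an even number of boundary edges. Let $U$ be a minimal nonempty vertex set with at most two boundary edges. Then $|U|\ge2$. If $U$ contains all vertices, the graph is $4$-edge-connected.

Otherwise the walk leaves $U$ exactly once. Suppose that it then makes $k'$ visits to the $l'$ outer vertices. Fix their row indices, and let $W$ be the expectation of the corresponding product of $k'$ matrices $v_iv_i^*$. Expand this product in column indices, viewed as currents on the edges. Each term has modulus $N^{-k'}$, and it survives the expectation only if Kirchhoff's law holds at every outer vertex. Hence $W$ is diagonal, and the currents on a spanning tree of the outer graph are determined by the others. This gives $\|W\|\le N^{-l'}$, which compensates the sum over the outer indices.

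We may thus replace the excursion by one edge $e_0$, with weight $\ip v{Av'}$ where $\|A\|\le1$. The new graph on $U$ is $4$-edge-connected. Indeed, one side of any cut contains at most one of the two ends of $e_0$. That side has as many boundary edges as before, hence at least four by minimality.

\emph{Step 3: Spanning trees.} Take absolute values and drop the condition that the indices be distinct. Choose two edges $e,e'$ that are not loops, with $e=e_0$ if $e_0$ exists and is not a loop. A partition into $s\ge2$ parts is crossed by at least $2s$ edges. So after deleting $e$ and $e'$ we still find two edge-disjoint spanning trees. Add $e$ to the first and $e'$ to the second, bound all other weights by $1$, and apply the Cauchy--Schwarz inequality.

This produces two integrals, each over a connected graph with one cycle and with squared weights. Integrating out a leaf gives the factor $M/N$. A cycle of length $n\ge2$ gives $\Tr(B_AB^{n-1})$, where $B_A$ has the kernel $|\ip u{Aw}|^2$ and $\|A\|\le1$. Since
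\[\|B_A\|_\HS^2=\Tr[\cR(A\otimes A)\cR(A\otimes A)^*]\le\Tr\cR^2,\]
this trace is at most $\rho^{n-2}N\cE_N$. Hence $|\Phi|\le C_k\cE_N$.

\emph{Step 4: Sharpness.} For $k=4$ there is one crossing partition. It contributes $\frac1N\sum_{i\ne i'}\E|\ip{v_i}{v_{i'}}|^4=\cE_N+O(N^{-1})$.

All expected moments are bounded. So the expected spectral distribution converges to $\nu_\rho$ if and only if its moments do, that is, if and only if $\cE_N\to0$. Changing one row changes the empirical distribution function by at most $1/N$. By the bounded differences inequality and the Borel--Cantelli lemma, convergence in expectation is equivalent to almost sure convergence.
\end{proof}

\section{Inserting the rows in random order}
In Sections 4--6 we prove Theorem \ref{thm:main}. We may assume $\eps\le\de$, since $\mathcal D_\kappa$ is bounded. Fix $z\in\mathcal D_\kappa$ with $\eta\ge\frac12N^{\eps-\de}$. Let $\cE=CN^{-\de}$ be an upper bound for both norms in \eqref{eq:R}, and set
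\[
\theta=N^{-\eps/50},\qquad\psi=\theta^3,\qquad\gamma=\theta^5 .
\]
We round each $y_i$ down to $N^{-10}\mathbb Z$. This changes $S$ by $O(N^{-8})$, which is negligible in all our claims. Accordingly, $\Omega$ is from now on a finite set whose points have mass $N^{-10}$. Neither \eqref{eq:iso} nor $\cR$ is affected.

\subsection{The characteristic}
For $0\le k\le M$ and $J\subset[M]$, put
\[
b=\frac1{1+m},\quad z_k=-\frac1m+\frac{kb}N,\quad D_k=\frac1{\im z_k},\quad
S_J=\sum_{i\in J}v_iv_i^*,\quad G_k^J=(S_J-z_k)^{-1}.
\]
Then $G_0^\emptyset=m$, and $z_M=z$ by \eqref{eq:m}. We have $|b|\le C$ and $-\im b\ge c$, so $1/D_k$ is comparable to $\eta+(M-k)/N$. Hence $D_k\ge c$ is increasing in $k$, it is bounded for $k\le M/2$, and
\begin{equation}\label{eq:D}
\begin{gathered}
\frac{D_k}N\le C\cE D_k\le C\theta^{50},\qquad \frac{D_k}{\sqrt{kN}}\le C\theta^{25},\\
\sum_{k=1}^M\Big(\frac{D_k}k+\frac{D_k}{\sqrt{kN}}\Big)\le C\log N,\qquad
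\sum_{k=1}^M\frac{D_k^q}{\sqrt{kN}}\le C_q\quad(0\le q<1).
\end{gathered}
\end{equation}
Write $A_{uw}=\ip u{Aw}$. Given a resolvent $G$ and a vector $v$, write $g=(1+G_{vv})^{-1}$. For $G=G_k^J$ and $v=v_i$ with $i\notin J$, the resolvent identity gives
\begin{equation}\label{eq:step}
G_k^{J\cup\{i\}}=G-gGvv^*G,\qquad
G_{k-1}^J=G-\frac bNG^2+\frac{b^2}{N^2}GG_{k-1}^JG .
\end{equation}
By \eqref{eq:iso}, the two first-order terms have the same mean if $g$ is replaced by $b$.

\subsection{Averaging over the frequencies}
Let $\pi$ be a uniform permutation of $[M]$, independent of the $y_i$, and let $I_k=\{\pi_1,\dots,\pi_k\}$. We use the matrix Freedman inequality \cite{Tr}: for Hermitian $d\times d$ martingale differences with $\|Y_k\|\le R$,
\begin{equation}\label{eq:freedman}
\mathbb P\Big(\Big\|\sum Y_k\Big\|\ge t,\ \Big\|\sum\E_{k-1}Y_k^2\Big\|\le\sigma^2\Big)\le2d\exp\Big(-\frac{t^2/2}{\sigma^2+Rt/3}\Big).
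\end{equation}
Let $Y_k(J,v)$ be a matrix-valued function of $J$, $(y_l)_{l\in J}$ and $v\in\Omega$, of dimensions at most $N^C$. Define
\[
\Av Y_k=\frac1k\sum_{i\in I_k}\int_{\{i\}}Y_k(I_k\setminus\{i\},v)\dd v .
\]

\begin{lm}\label{lm:dec}
Let $n\le M$ and $\sigma,R>0$ be deterministic, and suppose that $\|Y_k\|\le R$ for $k\le n$. With overwhelming probability the following holds. If $\sum_{k\le n}\Av(Y_kY_k^*)$ and $\sum_{k\le n}\Av(Y_k^*Y_k)$ have norm at most $\sigma^2$, then
\[
\Big\|\sum_{k\le n}\big(Y_k(I_{k-1},v_{\pi_k})-\Av Y_k\big)\Big\|\le C(\sigma+R)\log^2N .
\]
\end{lm}

\begin{proof}
Replacing $Y_k$ by $\left(\begin{smallmatrix}0&Y_k\\Y_k^*&0\end{smallmatrix}\right)$, we may assume that it is Hermitian. Let $\overline{Y_k}$ and $\overline{Y_k^2}$ be the averages of $Y_k(I_{k-1},v_{\pi_k})$ and of its square over $y_{\pi_k}$.

First we run time backwards. Given all $y_i$ and $\pi_{k+1},\dots,\pi_M$, the index $\pi_k$ is uniform in $I_k$. So $\overline{Y_k}-\Av Y_k$ and $\overline{Y_k^2}-\Av Y_k^2$ are martingale differences as $k$ decreases. Their conditional variances are at most $\Av Y_k^2$ and $R^2\Av Y_k^2$. By \eqref{eq:freedman}, outside an event of probability $e^{-c\log^2N}$, the hypothesis implies
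\[
\Big\|\sum_{k\le n}(\overline{Y_k}-\Av Y_k)\Big\|\le(\sigma+R)\log^2N,\qquad
\Big\|\sum_{k\le n}\overline{Y_k^2}\Big\|\le(\sigma+R)^2\log^2N .
\]
Now condition on $\pi$ and reveal $y_{\pi_1},y_{\pi_2},\dots$ in turn. The martingale differences $Y_k(I_{k-1},v_{\pi_k})-\overline{Y_k}$ have conditional variance at most $\overline{Y_k^2}$. A third application of \eqref{eq:freedman} finishes the proof.
\end{proof}

\subsection{Probes}
Let $\cV$ consist of the vectors in $\Omega$, the standard basis vectors $e_j$, and $u_0$. For $a\in\C^N$, define a linear map $T(a):\C^N\to\C^N\otimes\C^N$ by
\[
T(a)x=\gamma\,\cE^{-1/2}\,\cR(a\otimes x).
\]
We add zero columns to make $T(a)$ a square matrix.

\begin{defn}
A \emph{probe} is one of the following linear maps from $\C^N$ to the $N^2\times N^2$ matrices: the \emph{tensor probes} $T$ and $T^\top:a\mapsto T(a)^\top$, and, for $u\in\cV$, the \emph{vector probe} $a\mapsto\ip ua\,\mathrm{Id}$, which we identify with $u$. For probes $P,Q$ and an $N\times N$ matrix $A$, put
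\[
A_{PQ}=\sum_{j,l}A_{jl}\,P(e_j)Q(e_l)^* .
\]
A probe $P$ is \emph{$J$-free} if $\|P(v_l)\|\le\gamma$ for all $l\in J$.
\end{defn}

For vector probes this agrees with our notation $A_{uw}$. In general,
\[(aa'^*)_{PQ}=P(a)Q(a')^*,\qquad A_{Pw}=P(Aw),\qquad A_{wQ}=Q(A^*w)^* .\]
Let $1$ denote the identity matrix. Then $1_{TT}=\gamma^2\cE^{-1}\cR^2$, while $1_{T^\top T^\top}$ is the transpose of $\gamma^2\cE^{-1}\Tr_1\cR^2$, padded with zeros. So \eqref{eq:R} gives, for both tensor probes,
\begin{equation}\label{eq:T}
\|1_{PP}\|\le\gamma^2,\qquad\|P(a)\|\le\gamma\|a\| .
\end{equation}
In particular, tensor probes are $J$-free for every $J$. So are the $e_j$.

With $\mathbf P=(P(e_1),\dots,P(e_N))$, we can write $A_{PQ}=\mathbf P(A\otimes\mathrm{Id})\mathbf Q^*$. Therefore
\begin{equation}\label{eq:CS}
\|(AVA')_{PQ}\|\le\|V\|\,\|(AA^*)_{PP}\|^{1/2}\|(A'^*A')_{QQ}\|^{1/2}.
\end{equation}

\subsection{Clusters}
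Some rows may be nearly parallel to each other or to a vector probe. We treat these separately. Let $\cC(P)$ be the smallest subset of $[M]$ that contains every $l$ with $\|P(v_l)\|>\gamma$, and that contains $l'$ whenever it contains some $l$ with $|\ip{v_l}{v_{l'}}|>\gamma$. Put
\[\cC(P,Q)=\cC(P)\cup\cC(Q),\qquad F=\{v\in\Omega:\cC(v)=\emptyset\}.\]
For every unit vector $u$,
\begin{equation}\label{eq:rare}
\int\one(|\ip uv|>\gamma)\dd v\le\gamma^{-4}\|\cR\|\le C\gamma .
\end{equation}

\begin{lm}\label{lm:cluster}
For every $K$ there is $n_0$ such that, with probability at least $1-N^{-K}$, we have $|\cC(P)|\le n_0$ for all probes $P$, and
\begin{equation}\label{eq:F}
\Big\|\int_{F^c}vv^*\dd v\Big\|\le\theta\psi .
\end{equation}
\end{lm}

\begin{proof}
Let $u\in\cV$. If $|\cC(u)|\ge n$, there are distinct $l_1,\dots,l_n$ such that each $v_{l_s}$ has overlap larger than $\gamma$ with one of $u,v_{l_1},\dots,v_{l_{s-1}}$. By independence and \eqref{eq:rare}, the expected number of such sequences is at most $n!(C\gamma)^n$. Since $|\cV|\le CN^{11}$, the first claim follows.

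The integral in \eqref{eq:F} is dominated by the sum of the independent positive matrices $W_l=\int\one(|\ip{v_l}v|>\gamma)vv^*\dd v$. By \eqref{eq:rare} and \eqref{eq:iso}, both $\|W_l\|$ and $\|\sum_l\E W_l\|$ are at most $C\gamma$. So \eqref{eq:freedman} bounds the sum by $C\gamma\log^2N\le\theta\psi$.
\end{proof}

We fix $K$ and work on this event. Constants may now depend on $n_0$. Our control parameter is
\[
\Lambda_k(J)=\max_{P,Q}\big\|\big(G_k^J-G_0^{J\cap\cC(P,Q)}\big)_{PQ}\big\| .
\]

\begin{defn}
The pair $(k,J)$ is \emph{regular} if $G=G_k^J$ satisfies, for all probes $P,Q$ and all $v\in\cV$,
\begin{gather}
\|G_{PQ}\|\le C_0,\qquad\im G_{vv}\ge1/C_0,\label{eq:R1}\\
\|(G-m)_{PQ}\|\le C_0\psi\quad\text{if $P$ or $Q$ is $J$-free.}\label{eq:R2}
\end{gather}
\end{defn}

Regularity depends only on $k$, $J$ and $(y_l)_{l\in J}$. The constant $C_0$ is fixed by the next lemma.

\begin{lm}\label{lm:reg}
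There are constants $C_0,C$ with the following properties.
\begin{enumerate}
\item If $\Lambda_{k-1}(I_{k-1})\le\psi$, then $(k,J)$ is regular for all $J\subset I_k$ with $|I_k\setminus J|\le2n_0+1$.
\item Let $t\le\psi$. Suppose that $\|(G_k^{I_k\setminus\cA}-m)_{PQ}\|\le t$ whenever $|\cA|\le2n_0$ and both $P$ and $Q$ are $(I_k\setminus\cA)$-free. Then $\Lambda_k(I_k)\le Ct$.
\end{enumerate}
\end{lm}

\begin{proof}
If $\cC$ has bounded size, then $\|G_0^\cC\|\le C$, $\im G_0^\cC\ge c$, and
\begin{equation}\label{eq:G0}
G_0^\cC-m=-mS_\cC G_0^\cC=-mG_0^\cC S_\cC .
\end{equation}
We make two observations.

(a) Let $\cC\supset\cC(P,Q)$ have bounded size, and put $G'=G_0^{J\cap\cC(P,Q)}$. For $l\notin\cC(P,Q)$, \eqref{eq:G0} gives $G'v_l=mv_l+O(\gamma)$, so $P(G'v_l)=O(\gamma)$. By the resolvent identity, $(G_0^{J\cap\cC}-G')_{PQ}=O(\gamma)$.

(b) Adding or removing the row $v=v_l$ replaces $G_{PQ}$ by $G_{PQ}\mp G_{Pv}G_{vQ}/(1\pm G_{vv})$. For $G_0^\cC$ the denominator has modulus at least $c$. Suppose that $G$ and $G_0^\cC$ differ by at most $t=o(1)$ on all pairs from a set of probes that contains $v$. After the same update of both, they then differ by $O(t)$ on these pairs.

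To prove (1), let $G=G_{k-1}^{I_{k-1}}$. Then $G_k^{I_{k-1}}-G=\frac bNG(1-\frac bNG)^{-1}G$. The Ward identity $GG^*=G^*G=D_{k-1}\im G$ and \eqref{eq:CS} give
\[\Lambda_k(I_{k-1})\le\psi+CD_k/N\le2\psi .\]
Next, suppose that $J$ and $J'$ differ by one index $l$ and that $\Lambda_k(J)=o(1)$. Apply (a) and (b) to the probes $P,Q,v_l$, with $\cC=\cC(P,Q)\cup\cC(v_l)$, which contains $l$. This gives $\Lambda_k(J')\le C(\Lambda_k(J)+\gamma)$. Iterating, we get $\Lambda_k(J)\le C\psi$ for all $J$ in (1). This implies \eqref{eq:R1}, and with \eqref{eq:G0} it implies \eqref{eq:R2}.

To prove (2), fix $P,Q$ and take $\cA=\cC(P,Q)$. The probes $P$, $Q$ and $v_l$, $l\in\cA$, are $(I_k\setminus\cA)$-free. Use (b) to add the rows in $I_k\cap\cA$ to both $G_k^{I_k\setminus\cA}$ and $m=G_0^\emptyset$.
\end{proof}

The purpose of the tensor probes is the second estimate in the next lemma.

\begin{lm}\label{lm:key}
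Let $(k,J)$ be regular, $G=G_k^J$ and $D=D_k$. Let $G',G''\in\{G,G^*\}$, $u\in\cV$ and $a=G'u$. Then, for all probes $P,Q$ and all matrices $V$,
\begin{gather}
\|(G'VG'')_{PQ}\|\le CD\|V\|,\qquad\|a\|^2\le CD,\label{eq:ward}\\
\Big\|\int|\ip va|^2vv^*\dd v\Big\|\le\theta\psi^2 .\label{eq:key}
\end{gather}
\end{lm}

\begin{proof}
The Ward identity, \eqref{eq:CS} and \eqref{eq:R1} give \eqref{eq:ward}. By \eqref{eq:R1} we also have $\|T(a)\|\le C_0$. For a unit vector $x$, it follows that
\[
\int|\ip va|^2|\ip vx|^2\dd v=\ip{a\otimes x}{\cR(a\otimes x)}\le\gamma^{-1}\cE^{1/2}\|a\|\,\|T(a)\|\le C\theta^{20}.\qedhere
\]
\end{proof}

\section{Propagating the resolvent bounds}
The goal of this section is the following weak form of the local law.

\begin{prop}\label{prop:weak}
With probability at least $1-2N^{-K}$, we have $\Lambda_n(I_n)\le\psi$ for all $0\le n\le M$.
\end{prop}

\subsection{Setting up the induction}\label{sec:setup}
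We have $\Lambda_0(\emptyset)=0$. Fix $n\ge1$, and assume that $\Lambda_k(I_k)\le\psi$ for all $k<n$. Fix $\cA\subset[M]$ with $|\cA|\le2n_0$, and write
\[
J_k=I_k\setminus\cA,\qquad G_k=G_k^{J_k},\qquad G_k^{(i)}=G_k^{J_k\setminus\{i\}} .
\]
By Lemma \ref{lm:reg}, these resolvents belong to regular pairs for $1\le k\le n$. We drop the index $k$ when it is fixed. In an integral over $J_k$, the letter $i$ denotes the row index of $v$, and $g^{(i)}=(1+G^{(i)}_{vv})^{-1}$.

We will apply Lemma \ref{lm:dec} to polynomially many families $(Y_k)$, all fixed in advance, so its conclusions hold simultaneously. Each $Y_k(J,v)$ is given by a formula $Y(G,v)$, evaluated at $G=G_k^{J\setminus\cA}$. We set it to zero if $(k,J\setminus\cA)$ is not regular, or if the row index of $v$ lies in $\cA$. This makes the bound $R$ deterministic. Under the induction hypothesis,
\[
k\Av Y_k=\int_{J_k}Y(G^{(i)},v)\dd v .
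\]
To remove the superscript, put $r(v)=|G^{(i)}_{v_iv}|+|G^{(i)}_{vv_i}|$. By \eqref{eq:step} and \eqref{eq:R1},
\begin{equation}\label{eq:minor}
\begin{gathered}
G^{(i)}v=Gv+O(r)G^{(i)}v_i,\qquad G^{(i)*}v=G^*v+O(r)G^{(i)*}v_i,\\
G^{(i)}_{vv}=G_{vv}+O(r^2),\qquad g^{(i)}=g+O(r^2),
\end{gathered}
\end{equation}
where the $O$-terms are scalars. By \eqref{eq:R1}, \eqref{eq:iso} and \eqref{eq:ward},
\begin{equation}\label{eq:r}
r\le C,\qquad\int_{J_k}r^2\dd v\le CD\,\frac kN .
\end{equation}

Define $Z_k(v)=\one_F(v)((G_k)_{vv}-m)$, so that $|Z_k|\le C\psi$. Let $B_k$ be the operator on $L^2(\Omega)$ with the symmetric kernel $(G_k)_{uw}(G_k)_{wu}$. The induction step rests on two lemmas. Both also hold with any smaller value of $n$.

\begin{lm}\label{lm:rep}
If $P$ and $Q$ are $J_n$-free, then
\[
(G_n-m)_{PQ}=\sum_{k=1}^n\frac{b^2}k\int_{J_k}Z_k(v)\,(G_kvv^*G_k)_{PQ}\dd v+O(\theta^{1/3}\psi).
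\]
\end{lm}

\begin{lm}\label{lm:two}
For $1\le k\le n$ we have $\|B_k\one_{J_k}\|\le C\sqrt{k/N}\,(1+\theta D_k)$.
\end{lm}

\begin{proof}[Proof of Proposition \ref{prop:weak}]
Lemma \ref{lm:rep} with $P=Q\in F$ gives the pointwise bound
\[
|Z_n|\le C\theta^{1/3}\psi+C\sum_{k\le n}\frac1k|B_k\one_{J_k}Z_k| ,
\]
and likewise at earlier times. By \eqref{eq:iso} and \eqref{eq:ward}, the norm of $B_k\one_{J_k}$ on $L^\infty(\Omega)$ is at most $CD_kk/N$. Fix $p\ge2$ so large that $N^{12/p}\le\theta^{-1/6}$. By Lemma \ref{lm:two} and the Riesz--Thorin theorem, the norm of $\frac1kB_k\one_{J_k}$ on $L^p(\Omega)$ is at most
\[
a_k=C\,\frac{D_k^{1-2/p}+\theta^{2/p}D_k}{\sqrt{kN}} .
\]
By \eqref{eq:D}, $\max_ka_k=o(1)$ and $\sum_ka_k\le C$. Gr\"onwall's inequality gives $\|Z_k\|_p\le CM^{1/p}\theta^{1/3}\psi$ for $k\le n$. Since the points of $\Omega$ have mass $N^{-10}$, we get $\|Z_k\|_\infty\le C\theta^{1/6}\psi$.

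We insert this bound into Lemma \ref{lm:rep} and use \eqref{eq:ward} and \eqref{eq:D}. For all $J_n$-free $P,Q$ we obtain
\[\|(G_n-m)_{PQ}\|\le C\theta^{1/6}\psi\log N .\]
As $\cA$ was arbitrary, Lemma \ref{lm:reg}(2) yields $\Lambda_n(I_n)\le\psi$.
\end{proof}

\subsection{Proof of Lemma \ref{lm:rep}}
Let $\chi(v)$ be the indicator that both $\|P(v)\|\le\gamma$ and $\|Q(v)\|\le\gamma$. Put
\[
\Pi(G,v)=P(Gv)Q(G^*v)^*,\qquad Y(G,v)=\chi g\,\Pi(G,v)-\frac bN(G^2)_{PQ}.
\]
In addition to our convention, we set $Y_k(J,v)=0$ unless $P$ and $Q$ are $(J\setminus\cA)$-free. By \eqref{eq:R2}, both factors of $\Pi$ are $O(\psi)$ when $\chi=1$. Hence $\|Y_k\|\le R=C\psi^2$.

If $P$ and $Q$ are $J_n$-free, then $\chi(v_l)=1$ for all $l\in J_n$. Summing \eqref{eq:step} gives
\begin{equation}\label{eq:sum}
(G_n-m)_{PQ}=-\sum_{k\le n}Y_k(I_{k-1},v_{\pi_k})+O\Big(\frac{D_n\log N}N\Big).
\end{equation}
The error includes the boundedly many steps with $\pi_k\in\cA$.

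\emph{Step 1: The variance.} We claim that $\Pi=\Pi(G,v)$ satisfies
\begin{equation}\label{eq:var}
\Big\|\int\Pi\Pi^*\dd v\Big\|+\Big\|\int\Pi^*\Pi\dd v\Big\|\le C\theta\psi^2D .
\end{equation}
Suppose that $Q=w$ is a vector probe, and let $W=\int|\ip v{Gw}|^2vv^*\dd v$. The first integral is $(GWG^*)_{PP}$. The second is the transpose of $(GWG^*)_{P^\top P^\top}$, and $P^\top$ is again a probe. So \eqref{eq:var} follows from Lemma \ref{lm:key}. The case of a vector probe $P$ is symmetric.

If both are tensor probes, then $\chi=1$. The two integrals are dominated by $C\psi^2(GG^*)_{PP}$ and $C\psi^2(G^*G)_{QQ}$. By the Ward identity, \eqref{eq:R2} and \eqref{eq:T}, these are $O(\psi^3D)$. This proves \eqref{eq:var}.

Since $P$ and $Q$ are $J_k$-free, \eqref{eq:minor} and \eqref{eq:R2} give
\begin{equation}\label{eq:Pminor}
P(G^{(i)}v)=P(Gv)+O(r\psi),\qquad Q(G^{(i)*}v)=Q(G^*v)+O(r\psi).
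\end{equation}
Thus $\Pi(G^{(i)},v)=\Pi(G,v)+O(r\psi^2)$ when $\chi=1$. By \eqref{eq:var} and \eqref{eq:r}, the norms of $k\Av(Y_kY_k^*)$ and $k\Av(Y_k^*Y_k)$ are at most
\[C(\theta\psi^2D+\psi^4D+D^2/N)\le C\theta\psi^2D .\]
So we may take $\sigma^2=C\theta\psi^2\log N$.

\emph{Step 2: The mean.} Put $f=b-\chi g$. By \eqref{eq:iso}, \eqref{eq:minor} and \eqref{eq:r},
\[
-k\Av Y_k=\int_{J_k}(b-\chi g^{(i)})\Pi(G^{(i)},v)\dd v=\int_{J_k}f\,\Pi(G^{(i)},v)\dd v+O(\psi^2D).
\]
The function $f$ is bounded, and on $F\cap\{\chi=1\}$ it equals $b^2Z_k+O(\psi^2)$. By \eqref{eq:rare} and \eqref{eq:F}, it follows that
\[
\Big\|\int\big(|f|^2+|f-b^2Z_k|\big)vv^*\dd v\Big\|\le C\theta\psi .
\]
Now replace $G^{(i)}$ by $G$ using \eqref{eq:Pminor}. The product of the two errors contributes $O(\psi^2D)$. By the Cauchy--Schwarz inequality, \eqref{eq:r} and \eqref{eq:ward}, each mixed term contributes at most $C(\psi^2D)^{1/2}(\theta\psi D)^{1/2}$. Hence
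\[
-k\Av Y_k=b^2\int_{J_k}Z_k(v)(Gvv^*G)_{PQ}\dd v+O(\theta\psi D).
\]
We sum over $k$ using \eqref{eq:D}, and apply Lemma \ref{lm:dec} to \eqref{eq:sum}. \qed

\subsection{Proof of Lemma \ref{lm:two}}\label{sec:two}
Let $\cB(A,A')$ be the operator on $L^2(\Omega)$ with kernel $A_{uw}A'_{wu}$. Thus $B_k=\cB(G_k,G_k)$ and $\cB(A',A)=\cB(A,A')^\top$. For $\Omega'\subset\Omega$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:schur}
\|\cB(A,A')\one_{\Omega'}\|^2\le\max_u\int_{\Omega'}|A_{uw}|^2\dd w\;\cdot\;\max_w\int|A'_{wu}|^2\dd u .
\end{equation}
In particular, $\|B\one_{J_k}\|\le C\sqrt{k/N}$, and
\begin{equation}\label{eq:crude}
\|B_k\|\le CD,\qquad\|B_k\one_{J_k}\|\le CD\sqrt{k/N},\qquad\|B_k\one_{F^c}\|^2\le C\psi D^2 .
\end{equation}
Let $\xi_v(u)=G_{uv}G_{vu}$. Define
\[
Y'(G,v)=\cB\Big(gGvv^*G-\frac bNG^2,\,G\Big),\qquad Y''(G,v)=g^2\xi_v\xi_v^\top .
\]
By \eqref{eq:step} and \eqref{eq:schur},
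\begin{equation}\label{eq:Bstep}
B_k-B_{k-1}=(-Y_k'-Y_k'^\top+Y_k'')(I_{k-1},v_{\pi_k})+O(D_k^3/N^2),
\end{equation}
except when $\pi_k\in\cA$, in which case the error is $O(D_k^2/N)$. The errors add up to $O(\psi D_n)$. Below we use that, by \eqref{eq:R2},
\[|g^{(i)}-b|\le C\phi,\qquad\text{where }\phi=\psi+\one_{F^c}.\]

\emph{Step 1: The term $Y'$.} Define $L(a):\C^N\to L^2(\Omega)$ by $(L(a)x)(u)=\ip ua\,u^\top x$. Then
\[\cB(Gvv^*G,G)=L(Gv)\,G^\top L(G^*v)^* .\]
For the vectors $a$ of Lemma \ref{lm:key}, \eqref{eq:key} gives $\|L(a)\|\le\psi$. So $\|Y'_k\|\le C\psi^2D$. By \eqref{eq:iso}, $\|L(a)^*h\|^2\le C\int|h(w)|^2|\ip wa|^2\dd w$. For any $f\ge0$, it follows from \eqref{eq:ward} that
\begin{equation}\label{eq:LL}
\Big\|\int f\,L(Gv)L(Gv)^*\dd v\Big\|\le CD\Big\|\int fvv^*\dd v\Big\| .
\end{equation}
The same holds with $G^*$ in place of $G$.

Apply \eqref{eq:LL} to each $G^{(i)}$ with $f=\one_{\{i\}}$. This shows that $k\Av(Y_k'Y_k'^*)$ and $k\Av(Y_k'^*Y_k')$ are $O(\psi^2D^3)$. Next,
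\[
k\Av Y_k'=\int_{J_k}(g^{(i)}-b)\,L(G^{(i)}v)\,G^{(i)\top}L(G^{(i)*}v)^*\dd v .
\]
We have $L(G^{(i)}v)=L(Gv)+O(r\psi)$. So \eqref{eq:LL}, \eqref{eq:F} and \eqref{eq:r} give
\[\Big\|\int_{J_k}\phi\,L(G^{(i)}v)L(G^{(i)}v)^*\dd v\Big\|\le C\psi D,\]
and likewise for $G^{(i)*}$. By the Cauchy--Schwarz inequality, $k\Av Y_k'=O(\psi D^2)$.

\emph{Step 2: The term $Y''$.} For any two vectors $a,a'$ as in Lemma \ref{lm:key}, the function $u\mapsto\ip ua\ip{a'}u$ has $L^2$ norm at most $C\psi\sqrt D$. Hence $\|Y_k''\|\le C\psi^2D$. Let $\xi_v^{(i)}$ be defined like $\xi_v$, with $G^{(i)}$ in place of $G$. By \eqref{eq:minor}, $\|\xi_v^{(i)}-\xi_v\|\le Cr\psi\sqrt D$. So the operator $\Xi_kh=\int_{J_k}\xi_v^{(i)}h(v)\dd v$ satisfies
\begin{equation}\label{eq:Xi}
\|\Xi_k-B_k\one_{J_k}\|_\HS\le C\psi D\sqrt{k/N}.
\end{equation}
By \eqref{eq:crude}, $\|\Xi_k\|\le CD$ and $\|\Xi_k\phi\,\Xi_k^*\|\le C\psi D^2$. The first bound shows that $k\Av(Y_k''Y_k''^*)$ and $k\Av(Y_k''^*Y_k'')$ are $O(\psi^2D^3)$. The second bound and \eqref{eq:Xi} show that
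\[
k\Av Y_k''=\Xi_k(g^{(i)})^2\,\Xi_k^\top=b^2B_k\one_{J_k}B_k+O(\psi D^2).
\]
We apply Lemma \ref{lm:dec} to $Y'$ and $Y''$, with $R=C\psi^2D_n$ and $\sigma^2=C\psi^2D_n^2\log N$. Summing \eqref{eq:Bstep}, we obtain
\begin{equation}\label{eq:riccati}
B_n=m^2B+\sum_{k\le n}\frac{b^2}kB_k\one_{J_k}B_k+O(\psi D_n\log^3N).
\end{equation}

\emph{Step 3: A bounded solution.} Put
\[\Theta_k=m^2B\Big(1-\frac kMm^2b^2B\Big)^{-1}.\]
We have $|mb|\le C$ and $\im(mb)=|b|^2\im m\ge c$. So $|1\pm\sqrt x\,mb|\ge c$ for all $x\ge0$. Since $B\ge0$, the inverse above is bounded. Moreover,
\[\Theta_k-\Theta_{k-1}=\frac{b^2}M\Theta_k\Theta_{k-1}=\frac{b^2}M\Theta_k^2+O(N^{-2}).\]
Let $\cK_J=\cL^*\one_J\cL$. By \eqref{eq:iso}, $0\le\cK_{\{i\}}\le1/N$. As $k$ decreases from $M$, the operators $\frac1k\cK_{I_k}$ form a martingale with increments $O(1/(kN))$. By \eqref{eq:freedman}, with overwhelming probability,
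\[
\Big\|B\Big(\frac{\one_{J_k}}k-\frac1M\Big)B\Big\|\le C\Big\|\frac{\cK_{J_k}}k-\frac{\cK_{[M]}}M\Big\|\le\frac{C\log^2N}{N\sqrt k}.
\]
Thus $\Theta_k$ also satisfies \eqref{eq:riccati}, with error $O(N^{-1/2}\log^2N)$.

Let $x_k=\|B_k-\Theta_k\|\le CD_k$. Both $\|\Theta_k\one_{J_k}\|$ and $\|\one_{J_k}B_k\|=\|B_k\one_{J_k}\|$ are at most $C\sqrt{k/N}(1+x_k)$. This is clear for $k>M/2$, and it follows from \eqref{eq:schur} and \eqref{eq:crude} otherwise. Subtracting the two equations gives
\[
x_n\le C\psi D_n\log^3N+C\sum_{k\le n}\frac{1+x_k}{\sqrt{kN}}\,x_k ,
\]
and likewise at earlier times. By \eqref{eq:D}, each coefficient is $o(1)$. If $x_k\le\theta D_k$ for $k<n$, the coefficients have a bounded sum, and Gr\"onwall's inequality gives $x_n\le C\psi D_n\log^3N\le\theta D_n$. By induction, $x_k\le\theta D_k$ for all $k\le n$. The lemma follows. \qed

\section{Identifying the local distribution}
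We now upgrade Proposition \ref{prop:weak} to \eqref{eq:av}. We keep the notation of Section \ref{sec:setup}, with $\cA=\emptyset$. All estimates of Section 5 are now available for $k\le M$. Put
\[\Gamma=\gamma^{-2}N\cE=CN^{1-\de+\eps/5}\ge1 .\]

\subsection{Quadratic forms in mean square}
\begin{lm}\label{lm:zeta}
For $k\le M$, the function $\zeta_k=\cL(G_k-m)$ satisfies $\|\zeta_k\|_2^2\le C\Gamma D_k\log^6N$.
\end{lm}

\begin{proof}
Let $G=G_k$ and $A=\im G\ge0$. By the Cauchy--Schwarz inequality and the Ward identity,
\[
\|B_k\|_\HS^2\le\iint|G_{uw}|^4=\Tr[\cR(G\otimes G)\cR(G\otimes G)^*]\le D^2\Tr[\cR^2(A\otimes A)] .
\]
Up to padding, the matrix $\gamma^2\cE^{-1}\Tr_1[\cR^2(A\otimes1)]$ is the transpose of $A_{T^\top T^\top}$. So it is bounded by \eqref{eq:R1}. Since $\Tr A\le CN$, we get $\|B_k\|_\HS^2\le C\Gamma D^2$. By \eqref{eq:Xi} and Lemma \ref{lm:two},
\[
\|\Xi_k\|_\HS^2\le C\Gamma D^2,\qquad\|\Xi_k\|\le C\sqrt{k/N}\,(1+\theta D).
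\]

Apply Lemma \ref{lm:dec} to the column vector $Y(G,v)=g\xi_v-\frac bN\cL(G^2)\in L^2(\Omega)$. By \eqref{eq:step} and \eqref{eq:ward},
\[\zeta_n=-\sum_{k\le n}Y_k(I_{k-1},v_{\pi_k})+O(\sqrt{D_n}\log N).\]
Since $\frac1N\cL(G^2)=\int_{\{i\}}\xi_v\dd v$, we have $\|Y_k\|^2\le CD$ and $k\Av\|Y_k\|^2\le C\|\Xi_k\|_\HS^2$. We also have $k\Av Y_k=\Xi_k(g^{(i)}-b)$, where $|g^{(i)}-b|\le C(|\zeta_k|+r^2)$. Therefore
\[
\|\zeta_n\|_2\le C\sqrt{\Gamma D_n}\log^3N+C\sum_{k\le n}\frac{1+\theta D_k}{\sqrt{kN}}\big(\|\zeta_k\|_2+\sqrt{D_k}\big).
\]
The claim follows from \eqref{eq:D} and Gr\"onwall's inequality.
\end{proof}

\subsection{The log-determinant}
All logarithms below are principal values.

\begin{lm}\label{lm:logdet}
We have
\[
\Big|\Tr\log(S-z)-N\int\log(x-z)\dd\nu_{M/N}(x)\Big|\le C\Gamma\log^7N .
\]
\end{lm}

\begin{proof}
Let $G=G_k^{I_{k-1}}$ and $v=v_{\pi_k}$. Replacing $z_{k-1}$ by $z_k$ changes $\Tr\log(S_{I_{k-1}}-z_{k-1})$ by $-\frac bN\Tr G+O(D_k/N)$. Inserting the row $v$ then adds
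\[\int_0^1\frac{G_{vv}}{1+tG_{vv}}\dd t=\log(1+G_{vv}).\]
Put
\[
Y(G,v)=\log(1+G_{vv})-\log(1+m)-b\Big(\frac1N\Tr G-m\Big).
\]
Summing over $k$, we find
\[
\Tr\log(S-z)=Nh(z)+\sum_{k\le M}Y_k(I_{k-1},v_{\pi_k})+O(\log N),
\]
where $h=\log\frac1m+\frac MN(\log(1+m)-bm)$. By \eqref{eq:m}, $h'=-m$, and $h(z)=\log(-z)+o(1)$ at infinity. Hence $h(z)=\int\log(x-z)\dd\nu_{M/N}(x)$.

By \eqref{eq:R1}, $Y_k$ is bounded. Since $\frac1N\Tr G=\int_{\{i\}}G_{vv}\dd v$, the linear term in the Taylor expansion of $Y$ has mean zero. So
\[
k|\Av Y_k|+k\Av|Y_k|^2\le C\int_{I_k}|G^{(i)}_{vv}-m|^2\dd v\le C(\|\zeta_k\|_2^2+D_k).
\]
We conclude by Lemma \ref{lm:zeta}, \eqref{eq:D} and Lemma \ref{lm:dec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
At each fixed $z$, with probability at least $1-3N^{-K}$, the pair $(M,[M])$ is regular and the bound of Lemma \ref{lm:logdet} holds. Here $K$ is arbitrary. The resolvent and the log-determinant are $O(N^2)$-Lipschitz in $z$. By a union bound over a polynomially fine net, their bounds hold simultaneously for all $z\in\mathcal D_{\kappa/2}$ with $\eta\ge\frac12N^{\eps-\de}$.

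Now \eqref{eq:entry} is \eqref{eq:R2} for the probes $e_j,e_l$. Next, let $z$ be as in the theorem. Since $|m'|\le\im m/\eta$, a disc of radius $c\eta$ around $z$ lies in the larger domain above. Cauchy's estimate for the derivative, applied to Lemma \ref{lm:logdet}, bounds the left side of \eqref{eq:av} by $C\Gamma\log^7N/(N\eta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
We may assume $\eps\le\de$. We use the preceding results with $\eps/2$ in place of $\eps$. Take $z=E+\sqrt{-1}\,\eta$ with $E\in\mathcal I$ and $\eta=N^{\eps/2-\de}$. Then
\[
-\tfrac1\pi\im\log(x-z)=\one(x\le E)+O\big(\min\{1,\eta/|x-E|\}\big).
\]
By \eqref{eq:av}, for each $s\ge\eta$ there are at most $CNs$ eigenvalues within distance $s$ of $E$. So the error terms add up to $O(N\eta\log N)$ over the eigenvalues. The same holds for the measure $N\nu_{M/N}$. Part (1) follows from Lemma \ref{lm:logdet}.

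If $Sw=Ew$, then $|\ip uw|^2\le\eta\im\ip u{(S-z)^{-1}u}\le C\eta$ for all $u\in\cV$, by \eqref{eq:R1}. Since $|(Xw)_i|=|\ip{v_i}w|$, this proves part (2).
\end{proof}

\section{Verifying quasi-randomness with the best exponent}
The following bound reduces quasi-randomness to a count of close pairs.

\begin{lm}\label{lm:pairs}
Let $\mathcal N$ be the number of pairs $i,i'\le M$ with $\|\om_i-\om_{i'}\|_{\mathbb T}\le N^{-2}$. For every $\eps>0$, we have $\cE_N\le C_\eps N^{\eps-2}\mathcal N$.
\end{lm}

\begin{proof}
Let $\varphi(x)=(\sin x/x)^2$. By \eqref{eq:Est} and the divisor bound,
\[
\cE_N\le\frac CN+C_\eps N^{\eps-4}\sum_{h\in\mathbb Z}\varphi(h/N^2)\,|\widehat\om(h)|^2 .
\]
The Fourier transform of $\varphi$ is bounded and supported in $[-1/\pi,1/\pi]$. By Poisson summation, $\sum_h\varphi(h/N^2)e[h\beta]\le CN^2\one(\|\beta\|_{\mathbb T}\le N^{-2})$. We expand $|\widehat\om(h)|^2$ and use $\mathcal N\ge M$.
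\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
If $\mathcal N=O(N)$, then every $\de<1$ is admissible. Since $\eps$ is arbitrary, this gives the first claim.

Let $\om_i=i\alpha$. Two distinct integers $h$ with $\|h\alpha\|_{\mathbb T}\le N^{-2}$ differ by at least $cN$. So only $O(1)$ values of $i-i'$ occur.

Let $\om_i=\sqrt i$, and let $n$ be an integer nearest to $\sqrt i-\sqrt{i'}$. The number $\sqrt i-\sqrt{i'}-n$ is an algebraic integer of degree at most four, and its conjugates are $O(\sqrt N)$. So it is either zero or at least $cN^{-3/2}$ in modulus. It vanishes only if $i=i'$ or both are perfect squares. Hence $\mathcal N\le2M$.
\end{proof}

\section{Outlook}
Several questions are not settled here. Theorem \ref{thm:main} is restricted to the bulk. For $\rho=1$ this excludes the centre of the semicircle, which is the hard edge of $S$. The exponent in the entrywise bound \eqref{eq:entry} is not optimized. When $\de$ is bounded away from $1$, we do not claim that the local law fails below the scale $N^{-\de}$. Finally, our proofs use the randomness of the $y_i$ throughout. They say nothing about the fully deterministic models of \cite{ALY}, or about the distribution of eigenvalue spacings.

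\end{document}
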